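\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\numberwithin{equation}{section}

\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arctanh}{arctanh}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\sys}{sys}
\newcommand{\CT}{\mathcal T}
\newcommand{\CC}{\mathcal C}

\begin{document}

\title{Short filling sets of geodesics on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every filling set of closed geodesics on a closed hyperbolic surface of genus $g$ has a member of length at least $2\arccosh(1+2\cos\frac{\pi}{g+1})$, and that exactly one surface attains this bound. This determines, in every genus, the minimum of the systole function on Thurston's spine and the lowest critical value of that function. We then prove that the part of the spine where the systole is less than $4\arcsinh 1$ has dimension at most $4g-5$, the virtual cohomological dimension of the mapping class group.
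\end{abstract}
\maketitle

\section{Introduction}

We ask how short the curves of a filling set can be when both the curves and the hyperbolic metric on a closed, orientable surface of genus $g\ge2$ are allowed to vary. We find the exact answer in every genus, together with the one surface which attains it.

The question comes from the study of systoles (see Section \ref{sec:prelim} for definitions). The set $X_g$ of points of Teichm\"uller space $\CT_g$ at which the systoles fill was proposed by Thurston \cite{Thurston} as a spine, and it contains every critical point of the systole function $\sys$. Anderson, Parlier and Pettet \cite{APP} showed that at least about $\pi g/\log g$ systoles are needed to fill, and Mathieu \cite{Mathieu} has reached this order of growth in infinitely many genera. Such examples have long systoles. At the other end of $X_g$ the collar lemma gives $\sys>2\arcsinh1$, but to our knowledge the minimum was known only for $g=2$ \cite{SS,ACIS}. The least \emph{total} length of a filling set was conjectured for pairs of curves by Aougab and Huang \cite{AH}, and established in \cite{SV,Gaster,GWW}. It does not determine the least length of the longest curve, as the number of curves is free.

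Let $M_g$ be the surface made of four regular right-angled $(2g+2)$-gons which appears in \cite{SS,APP}. It is filled by $2g+2$ geodesics of length
\[ L_g=2\arccosh\Big(1+2\cos\frac{\pi}{g+1}\Big). \]
These numbers increase from $L_2=2.633\ldots$ to the limit $L_\infty=4\arcsinh1=3.525\ldots$ Our main result is that no other surface does as well.

\begin{thm}\label{main}
Let $S$ be a closed, orientable hyperbolic surface of genus $g\ge2$. Every filling set of closed geodesics on $S$ has a member of length at least $L_g$. Moreover, $S$ is filled by geodesics of length at most $L_g$ if and only if it is isometric to $M_g$.
\end{thm}

Nothing is assumed about the number of geodesics or about how they intersect. For systoles, the theorem locates the first change in the topology of the thick part of $\CT_g$.

\begin{cor}\label{bottom}
The minimum of $\sys$ on $X_g$ is $L_g$, and it is attained only at the points representing $M_g$. It is the lowest critical value of $\sys$. The set $\{\sys\ge\epsilon\}$ is a mapping class group equivariant deformation retract of $\CT_g$ for every $\epsilon<L_g$, and it is not contractible when $\epsilon>L_g$ is close enough to $L_g$.
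\end{cor}

Schmutz Schaller \cite{SS} showed that $M_g$ is a critical point of index $2g-1$, and asked whether a smaller index can occur. Fortier Bourque \cite{FB1,FB2} found that it can, that fewer than $2g$ systoles can fill, and that $\dim X_g$ can exceed the virtual cohomological dimension $4g-5$ of the mapping class group \cite{Harer}. Our second result says that none of this happens below $L_\infty$, in any genus.

\begin{thm}\label{low}
On a closed, orientable hyperbolic surface of genus $g\ge2$ with $\sys<L_\infty$, a filling set of systoles has at least $2g$ elements. The set $X_g\cap\{\sys<L_\infty\}$ has dimension at most $4g-5$, and every critical point in it has index at least $2g-1$.
\end{thm}

The main tool is a weighted length inequality for graphs of geodesic arcs, Proposition \ref{ineq}. With equal weights it is a variant of the total length bounds above, and it already gives Theorem \ref{main} up to an error $O(1/g)$. The exact value requires weights read off from $M_g$, and a way of placing them on an arbitrary configuration. This is modelled on the fact that the path has the least spectral radius among connected graphs with a given number of vertices (see \cite{LP}).

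The paper has the following plan. Section \ref{sec:prelim} fixes terminology, and Section \ref{sec:ineq} contains the weighted inequality. In Section \ref{sec:proof} we prove Theorem \ref{main}, first computing in $M_g$ and then comparing an arbitrary surface with it. Corollary \ref{bottom} and Theorem \ref{low} are proved in Section \ref{sec:spine}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $S$ is a closed, oriented hyperbolic surface of genus $g\ge2$. A \emph{geodesic} on $S$ is a primitive closed geodesic, and $\ell$ denotes length. A set of geodesics \emph{fills} if its complementary components are discs. A \emph{systole} is a shortest geodesic; distinct systoles cross at most once. Every geodesic of length at most $L_\infty$ is simple \cite[Theorem 4.2.2]{Buser}.

For oriented lines $A,B$ in the hyperbolic plane, let $\tau(A,B)$ be the inner product of their unit normals in the hyperboloid model. It is the cosine of their angle if they cross, and $\pm\cosh$ of their distance otherwise. If $f_A,f_B$ translate along them by $2p,2q$, then
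\begin{equation}\label{trace}
\tfrac12|\operatorname{tr}(f_Af_B^{-1})|=|\cosh p\cosh q-\tau\sinh p\sinh q|.
\end{equation}
If $A,B$ cross a third line from right to left, at angles $\varphi,\varphi'\in(0,\pi)$ and at points a distance $x$ apart, then
\begin{equation}\label{tau}
\tau=\cos\varphi\cos\varphi'+\sin\varphi\sin\varphi'\cosh x.
\end{equation}

A \emph{tower} is a graph $G=a_1\cup\dots\cup a_k$ built as follows. The first arc $a_1$ is a simple geodesic. For $j\ge2$, there is a simple geodesic $\gamma_j$ meeting $G_{j-1}=a_1\cup\dots\cup a_{j-1}$, and $a_j$ is the closure of a component of $\gamma_j\setminus G_{j-1}$. We require that no \emph{face}, that is, no component of $S\setminus G$, is a disc. The faces are locally convex, and $\chi(G)=1-k$.

Each end of $a_j$, $j\ge2$, reaches $G_{j-1}$ inside a sector of angle at most $\pi$ bounded by two half-edges. We choose one of them and say that the end \emph{lands} on the arc containing it. An end with this choice is a \emph{junction}, and its angle is measured with the chosen half-edge. There are $2k-2$ junctions. The choice matters only at a vertex of $G_{j-1}$. There we regard the end as landing at distance zero from the vertex, which inserts a side of length zero into the boundary of a face. With this convention the corners of the faces come in pairs, one pair for each junction. If $a'$ lands on $a$ and we walk with the faces on our left, then we turn from $a$ to $a'$ through some angle $t\in(0,\pi)$ at one corner, and from $a'$ to $a$ through $\pi-t$ at the other.

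Let $W(G)$ be the union of the interiors of the convex cores of the faces which are not annuli. Then $\chi(W(G))=k+1-2g$, so all faces are annuli exactly when $k=2g-1$. The set $W(G)$ shrinks when the tower is extended. We record two further facts about a simple geodesic $\gamma$.
\begin{enumerate}
\item[(W1)] If $\gamma$ misses $G$ and meets $W(G)$, then it is contained in $W(G)$.
\item[(W2)] If $\gamma$ meets $G$, then each arc of $\gamma\setminus G$ meets $W(G)$ in a connected set, and every arc which meets $W(G)$ can be added to the tower.
\end{enumerate}
The first holds because a geodesic lying in a face lies in its core. For the second, lift the face to a convex subset of the plane. The core lifts to a convex set, and a segment with both ends on one boundary component misses its interior. So an arc meeting $W(G)$ is essential in a face of negative Euler characteristic, and cutting along it creates no disc.

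Finally, we need a fact from Lov\'asz's proof of Brooks' theorem \cite{Lovasz}.

\begin{lem}\label{brooks}
A finite connected graph which is neither complete nor a cycle has two nonadjacent vertices whose removal leaves a connected graph.
\end{lem}

\begin{proof}
If the graph $H$ has a cut vertex, take non-cut vertices in two different end blocks. Otherwise choose $z$ of degree at least $3$. If $H-z$ has a cut vertex, then each of its end blocks contains a neighbour of $z$ which is not a cut vertex of $H-z$; take these in two different end blocks. If $H-z$ has no cut vertex, take $z$ and a vertex not adjacent to it, or any two nonadjacent vertices if $z$ is adjacent to all the others.
\end{proof}

\section{A weighted length inequality}\label{sec:ineq}

Write $\gd x=\arctan\sinh x$. For $c,c'>1$ and $0<t<\pi$ define
\begin{gather*}
\Psi(c,c',t)=\min\{cx+\log\cosh x+c'y-\log\cosh y\ :\ \gd x+\gd y=t\},\\
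\psi(c,c')=\tfrac12\big(\Psi(c,c',\tfrac\pi2)+\Psi(c',c,\tfrac\pi2)\big),\\
u(c,c')=\arcsinh\frac{c'}{\sqrt{c^2-1}},\qquad \kappa(c,c')=\frac{cc'}{\sqrt{c^2+c'^2}}.
\end{gather*}

\begin{lem}\label{corner}
The minimum is attained at a unique point. With $\xi=\gd x$ and $\eta=\gd y$, this point is characterized by the existence of $\lambda$ such that
\begin{equation}\label{crit}
c=\lambda\cos\xi-\sin\xi,\qquad c'=\lambda\cos\eta+\sin\eta .
\end{equation}
For $t=\pi/2$ it is
\begin{equation}\label{right}
x=u(c,c')-\arctanh(1/c),\qquad y=u(c',c)+\arctanh(1/c').
\end{equation}
Furthermore $\partial\psi/\partial c'=u(c',c)>0$, the ratio $\psi(c,c)/c$ tends to $2\arcsinh1$ as $c\to\infty$, and
\begin{equation}\label{pair}
\tfrac12\big(\Psi(c,c',t)+\Psi(c',c,\pi-t)\big)\ge\psi(c,c')+\kappa(c,c')\log\frac1{\sin t}.
\end{equation}
\end{lem}

\begin{proof}
The function being minimized tends to infinity at both ends of the interval $t-\pi/2<\xi<\pi/2$. Its derivatives in $\xi$ and $\eta$ are $(c+\sin\xi)/\cos\xi$ and $(c'-\sin\eta)/\cos\eta$, so its critical points are given by \eqref{crit}, with $\lambda>0$. Put $\lambda=\cot\omega$ with $0<\omega<\pi/2$. Then \eqref{crit} reads
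\[ \cos(\xi+\omega)=c\sin\omega,\qquad \cos(\eta-\omega)=c'\sin\omega . \]
The angles $\xi+\omega$ and $\eta-\omega$ lie in $(-\pi/2,\pi/2)$ and add up to $t$, so that $\cos t+\sin t\tan(\xi+\omega)=c'/c$. This determines $\xi+\omega$ and then $\omega$. Thus the critical point is unique, and
\[ \frac{\partial\Psi}{\partial t}=\lambda(t),\qquad \lambda(t)^2+1=\frac{c^2+c'^2-2cc'\cos t}{\sin^2t}. \]
The left side of \eqref{pair} therefore has derivative $\frac12(\lambda(t)-\lambda(\pi-t))$, which is odd about $\pi/2$. For $t>\pi/2$ we have $\lambda(t)^2-\lambda(\pi-t)^2=4cc'|\cos t|/\sin^2t$, while $\lambda(t)+\lambda(\pi-t)\le2\sqrt{c^2+c'^2}/\sin t$. So the derivative is at least $\kappa|\cot t|$, and integrating gives \eqref{pair}.

For $t=\pi/2$, the equations \eqref{crit} become $c\sinh x+\cosh x=c'$ and $c'\sinh y-\cosh y=c$, whose solution is \eqref{right}. The remaining claims follow from \eqref{right}, since $\partial\Psi/\partial c=x$ and $\partial\Psi/\partial c'=y$.
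\end{proof}

Give each arc $a_j$ of a tower $G$ a weight $w_j>1$. Every boundary component of a face is homotopic to a closed geodesic. Let $B$ be half the sum of the lengths of these geodesics, so that an annular face contributes the length of its core.

\begin{prop}\label{ineq}
We have
\[ \sum_j w_j\ell(a_j)-B\ \ge\ \sum\psi(w,w')+E,\qquad E=\sum\kappa(w,w')\log\frac1{\sin\varphi}, \]
where the last two sums run over the junctions, $w$ and $w'$ are the weights of the two arcs at a junction, and $\varphi$ is its angle.

If the left side equals $\sum\psi(w,w')$, then all junctions are right-angled, and a side of weight $w$ between sides of weights $w',w''$ has length $u(w,w')+u(w,w'')$. Conversely, this equality holds if all junctions are right-angled and, in the universal cover, the line of each side of weight $w$ is at distance $\arccosh w$ from the axis of its boundary component.
\end{prop}

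\begin{proof}
Let $P$ be a boundary component of a face, oriented with the face on its left, and let $b$ be the length of its geodesic. We claim that
\begin{equation}\label{face}
(\text{weighted length of }P)-b\ \ge\sum_{\text{corners}}\Psi(w,w',t),
\end{equation}
where $w,w'$ are the incoming and outgoing weights and $t$ is the turning angle. This is clear if $P$ has no corners, as it is then a closed geodesic.

Otherwise lift the face to a convex subset of the upper half-plane, so that the deck transformation moving $P$ forward is $z\mapsto e^bz$. Its axis $\Delta$ lies in the closure of the lifted face, hence to the left of every side. It contains no side, since $P$ has corners. It is not asymptotic to the line of a side, since both lines cover closed geodesics. So every side lies on a semicircle and is traversed from left to right, at an angle in $(-\pi/2,\pi/2)$ with the horizontal. The same is true of a side of length zero, whose direction lies between those of its neighbours.

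At a corner, write the incoming angle as $-\gd x$ and the outgoing angle as $\gd y$, so that $\gd x+\gd y=t$. A side which starts at angle $\gd y$ and ends at angle $-\gd x$ has length $y+x$, and along it $\log\operatorname{Im}z$ increases by $\log\cosh y-\log\cosh x$. Over one period these increments add up to $b$. Hence the left side of \eqref{face} equals
\[ \sum_{\text{corners}}(wx+\log\cosh x+w'y-\log\cosh y), \]
which proves the claim. Summing \eqref{face} over all $P$ counts each arc twice, and \eqref{pair} gives the inequality.

In the case of equality $E=0$ and every corner is at its minimum, so the side lengths are given by \eqref{right}. For the converse, note that $P$ lies in the quadrant $\operatorname{Re}z>0$. A semicircle of centre $m$ and radius $R$ is at distance $\arccosh(m/R)$ from $\Delta$. At a point $z$ where its angle with the horizontal is $\phi$, we have $m/R=\lambda\cos\phi+\sin\phi$ with $\lambda=\operatorname{Re}z/\operatorname{Im}z$. So if each weight equals $m/R$, then \eqref{crit} holds at every corner.
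\end{proof}

In the case of equality the collar of each face is a union of right-angled pentagons, as in the surfaces built from crosses in \cite{FBR}. Taking all weights equal and letting them tend to infinity, we find that a tower with $k$ arcs satisfies
\begin{equation}\label{uniform}
\sum_j\ell(a_j)\ge(k-1)L_\infty .
\end{equation}

Call a finite set $K$ of geodesics \emph{spanning} if its members are shorter than $L_\infty$, their union is connected, and every complementary component is a disc or an annulus. A \emph{basis} is a spanning set with $2g-1$ elements.

\begin{lem}\label{basis}
Let $K$ be spanning, and let $G$ be a tower whose arcs lie on members of $K$.
\begin{enumerate}
\item The arcs of $G$ lie on distinct geodesics. These geodesics miss $W(G)$, and they determine it.
\item The tower extends within $K$ to one with $2g-1$ arcs. Thus $|K|\ge2g-1$, and each member of $K$ belongs to a basis contained in $K$.
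\item If $K$ is a basis, then any unused member of $K$ which meets a used one meets both $G$ and $W(G)$, and so has an arc which can be added to $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $k$ arcs lay on fewer than $k$ geodesics, their total length would be less than $(k-1)L_\infty$, contrary to \eqref{uniform}. A used geodesic meeting $W(G)$ would supply a second arc by (W2). It follows that $W(G)$ is the union of the interiors of the cores of those components of the complement of the used geodesics which are neither discs nor annuli.

(2) Suppose $W(G)\ne\emptyset$. The union of $K$ meets $W(G)$, since $K$ is spanning. This union is connected and not contained in $W(G)$, so some member of $K$ meets $W(G)$ without being contained in it. By (W1) and (W2) it extends the tower.

(3) If the given member missed $W(G)$, the procedure in (2) would never use it, and would produce $2g-1$ arcs on $2g-2$ geodesics. So it meets $W(G)$. By (1) it is not contained in $W(G)$, and so it meets $G$ by (W1).
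\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

In this section we write $L=L_g$ and $\theta=\pi/(g+1)$. The upper bound comes with an identity in $M_g$, against which every other surface will be measured.

\subsection{The upper bound}
Let $Q$ be the regular right-angled $(2g+2)$-gon, with sides numbered modulo $2g+2$. By symmetry, the inner product of the unit normals of sides $i$ and $j$ is an affine function of $\cos((i-j)\theta)$. It equals $1$ for $i=j$ and $0$ for $i=j\pm1$. Hence for $1\le i\le2g-1$ the lines of sides $i$ and $2g+1$ are at distance $\arccosh c_i$, where
\[ c_i=\frac{\cos\theta-\cos((i+1)\theta)}{1-\cos\theta}=\frac{\sin(i\theta/2)\sin((i+2)\theta/2)}{\sin^2(\theta/2)}. \]
In particular the sides have length $\arccosh c_1=L/2$. We have $c_i=c_{2g-i}$ and
\begin{equation}\label{cs}
\begin{gathered}
2\le c_1<c_2<\dots<c_g=c_{g-1}+1,\qquad c_1<3,\qquad c_2=c_1^2-1,\\
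\frac{c_{i+1}}{c_i}\le\frac{(i+1)(i+3)}{i(i+2)}\qquad(1\le i<g),
\end{gathered}
\end{equation}
the last because $\sin x/x$ decreases on $(0,\pi)$. If $g=2$, then $c_1=2$ and $c_2=3$. If $g\ge3$, then $c_1\ge1+\sqrt2$, and so $c_{g-1}\ge c_2\ge2c_1$.

The surface $M_g$ consists of four copies $Q_{ab}$ of $Q$, with $a,b\in\mathbb Z/2$. We glue $Q_{ab}$ to $Q_{a+1,b}$ along the even sides and to $Q_{a,b+1}$ along the odd sides. The copies of side $i$ form a geodesic $\sigma_i$ of length $L$, and these geodesics fill.

The chain $\sigma_1,\dots,\sigma_{2g-1}$ is a tower with a single face, an annulus with core $\sigma_{2g+1}$. If $\sigma_i$ has weight $c_i$, then equality holds in Proposition \ref{ineq}. Therefore
\begin{equation}\label{model}
L\sum_{i=1}^{2g-1}c_i-L=4\sum_{i=1}^{g-1}\psi(c_i,c_{i+1}),
\end{equation}
and
\begin{equation}\label{modelside}
L=2u(c_i,c_{i-1})+2u(c_i,c_{i+1})\qquad(2\le i\le g).
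\end{equation}

\subsection{The lower bound}
Let $\CC$ be the set of geodesics on $S$ of length at most $L$, and suppose that $\CC$ fills. It suffices to prove that $\sys(S)=L$ and that $S$ is isometric to $M_g$.

\subsubsection{Notation}
Write $s=\sys(S)$, and define $d$ by
\[ \cosh d=\frac{c_1}{c_1-1}. \]
Then $0.96<\arccosh(3/2)<d\le L/2$. By Lemma \ref{basis}, $\CC$ contains a basis which includes a systole. Among all such bases choose one, $K$, of least total length.

\begin{lem}\label{gap}
Suppose that $\beta,\gamma\in K$ cross. Then they cross exactly once, and they lie in a one-holed torus $T$ with geodesic boundary. If two lifts of $\beta$ and $\gamma$ lie in the same lift of $T$, then they satisfy $|\tau|<3/4$ or $|\tau|\ge\cosh d$.
\end{lem}

\begin{proof}
By Lemma \ref{basis} there is a tower $G$ with two arcs on $\beta$ and $\gamma$, and both geodesics miss $W(G)$. The complement of the closure of $W(G)$ is the interior of a subsurface $T$ with geodesic boundary and Euler characteristic $-1$. It contains two crossing simple geodesics, so it is a one-holed torus.

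Say $\ell(\beta)\le\ell(\gamma)$. Any simple geodesic $\gamma'\ne\beta$ in the interior of $T$ fills $T$ together with $\beta$. If $\gamma'$ were shorter than $\gamma$, then replacing $\gamma$ by $\gamma'$ would give a shorter basis, still including a systole. So $\ell(\gamma')\ge\ell(\gamma)$. Splitting a curve into simple loops, we deduce that every closed curve in $T$ with nonzero algebraic intersection with $\beta$ has length at least $\ell(\gamma)$.

All crossings of $\beta$ and $\gamma$ have the same sign. If there were two or more, an arc of $\gamma\setminus\beta$ of length at most $\ell(\gamma)/2$ could be closed up by an arc of $\beta$ of length at most $\ell(\beta)/2$. The resulting curve has algebraic intersection $\pm1$ with $\beta$ and can be shortened, a contradiction.

Now orient the two lifts so that $\tau\ge0$, and put $p=\ell(\beta)/2$, $q=\ell(\gamma)/2$. The element in \eqref{trace} represents a curve in $T$ in one of the homology classes $\pm[\beta]\pm[\gamma]$. Hence $|\cosh p\cosh q-\tau\sinh p\sinh q|\ge\cosh q$. As $p\le q\le L/2$, either
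\[ \tau\le\coth q\tanh\frac p2\le\frac{\cosh p}{1+\cosh p}<\frac34 \]
or $\tau\ge\coth q\coth(p/2)\ge\coth(L/2)\coth(L/4)=\cosh d$.
\end{proof}

\subsubsection{The levels}
Let $H$ be the graph with vertex set $K$ in which two geodesics are adjacent when they cross. Using Lemma \ref{brooks}, remove pairs of nonadjacent vertices from $H$, keeping it connected, for as long as possible. Assign \emph{level} $i$ to the $i$-th pair removed. What remains is the \emph{nucleus}. It has $2m+1$ vertices for some $m\ge0$, and it is a complete graph or a cycle.

We will number $K$ as $\gamma_1,\dots,\gamma_{2g-1}$ so that each geodesic after the first meets an earlier one. The nucleus comes first, in an order specified below, followed by the removed pairs in reverse order. Give $\gamma_1$ level $g$, give $\gamma_2,\gamma_3$ level $g-1$, and so on; this agrees with the levels already assigned. By Lemma \ref{basis} there is a tower with an arc $a_j$ on each $\gamma_j$, and all its faces are annuli. Let $w_j=c_i$ when $\gamma_j$ has level $i$, and put
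\[ e_j=\big(\ell(\gamma_j)-\ell(a_j)\big)+\tfrac12\big(L-\ell(\gamma_j)\big)\ge0 . \]

Since $K$ includes a systole and all weights are at least $2$, we have
\[ \sum_jw_j(L-\ell(a_j))\ge\sum_jw_je_j+L-s . \]
Subtracting the inequality of Proposition \ref{ineq} from \eqref{model} now gives
\begin{equation}\label{key}
\sum_jw_je_j+E+(B-s)\ \le\ D:=4\sum_{i=1}^{g-1}\psi(c_i,c_{i+1})-\sum_{\text{junctions}}\psi(w,w').
\end{equation}
The tower has at least one annular face, so $B\ge s$, and every term on the left is nonnegative.

The two arcs of level $i<g$ have four ends. An end which lands on a higher level contributes at least $\psi(c_i,c_{i+1})$ to the last sum. Call an end \emph{flat} if it lands on its own level. Then $D$ is at most the sum, over the flat ends, of the numbers
\[ D_i=\psi(c_i,c_{i+1})-\psi(c_i,c_i)=\int_{c_i}^{c_{i+1}}\arcsinh\frac{c_i}{\sqrt{y^2-1}}\,dy, \]
where $i$ is the level of the end. The two geodesics of a removed pair are disjoint, so flat ends occur only in the nucleus. We will show that \eqref{key} fails whenever $m>0$.

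We need a few numerical values. The integrand of $D_i$ is decreasing and convex. For $g\ge3$, put $k=\sqrt2-1$ and $f(t)=\arcsinh\big((t^2-k^2)^{-1/2}\big)$. Since $1/c_i\le k$,
\[ D_i\le c_i\,I(c_{i+1}/c_i),\qquad\text{where } I(r)=\int_1^rf(t)\,dt . \]
An antiderivative of $f$ is
\[ tf(t)+\arcsinh\frac t{\sqrt{1-k^2}}-k\arccosh\frac t{\sqrt{(1-k^2)(t^2-k^2)}} . \]
Its values at $1$ and $8/3$ are $1.6367\ldots$ and $2.5910\ldots$ Also $f(1)=0.9494\ldots$ and $f(15/8)=0.5227\ldots$ Using the trapezoid bound for the second inequality, we obtain
\begin{equation}\label{numbers}
f(1)<0.95,\qquad I(15/8)<0.65,\qquad I(8/3)<0.96 .
\end{equation}

\subsubsection{A cyclic nucleus}
Suppose that the nucleus is a cycle with $m\ge2$, so that $g\ge3$. Start at any vertex and number the others alternately in the two directions. Each of the first $2m$ geodesics meets the earlier ones in a single point, so its arc is the whole geodesic. The last one has level $i=g-m$ and meets two disjoint earlier geodesics, of levels $i$ and $i+1$. Thus there is one flat end, and $D\le D_i$.

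The part of $\gamma_{2m+1}$ which is left out of the tower joins these two disjoint geodesics. The shortest arc between them is a seam of a pair of pants whose third boundary has length at least $s$. By the hexagon formula \cite[Theorem 2.4.1]{Buser}, we get $e_{2m+1}\ge\rho(s)$, where
\[ \cosh\rho(s)=\frac{c_1^2+\cosh(s/2)}{c_1^2-1}>\frac54 . \]
In particular $\rho(s)>\log2>0.69$. If $i\ge2$, then \eqref{cs} and \eqref{numbers} give $D_i<0.65\,c_i<w_{2m+1}e_{2m+1}$, contradicting \eqref{key}.

If $i=1$, the nucleus is all of $H$, and we take $\gamma_1$ to be a systole. Then $w_1e_1=c_g(L-s)/2\ge c_1(L-s)$. We have $\rho(L)=d$, and for $s\le L$,
\[ \rho'(s)=\frac{\sinh(s/2)}{2(c_1^2-1)\sinh\rho(s)}\le\frac{2}{3\sqrt{c_1^2-1}}<1 . \]
So the left side of \eqref{key} is at least $c_1(\rho(s)+L-s)\ge c_1d>0.96\,c_1$. On the other hand $D_1\le c_1I(8/3)<0.96\,c_1$, again a contradiction.

\subsubsection{A complete nucleus}
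Suppose next that the nucleus is complete with $m\ge1$. We can arrange that each level has at most one flat end. Indeed, only the second arc of a level can have one, and its geodesic crosses the first in a single point. If both of its ends are at that point, then $\gamma_1$ also passes through it. Each end then arrives in a sector with a bounding half-edge of higher level, and may be made to land there.

\begin{lem}\label{triple}
Let $\gamma_1,\gamma_2,\gamma_3$ cross pairwise, and let $\varphi,\varphi'\in(0,\pi)$ be the counterclockwise angles from $\gamma_3$ to $\gamma_1,\gamma_2$. Then one of the following holds.
\begin{enumerate}
\item The arc $a_3$ can be chosen so that $e_3\ge d$.
\item The three geodesics have pairwise crossing lifts, and $\cos(\varphi-\varphi')<3/4$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $G_2=\gamma_1\cup\gamma_2$, and $\gamma_3$ meets it in one or two points. If two arcs of $\gamma_3\setminus G_2$ meet $W(G_2)$, add the shorter one; then $e_3\ge L/2\ge d$.

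Otherwise the part of $\gamma_3$ which is left out is an arc from $\gamma_1$ to $\gamma_2$, of some length $x\ge0$, which misses $W(G_2)$. It therefore lies in the torus $T$ of Lemma \ref{gap}. Lift it, and consider the lifts of $\gamma_1,\gamma_2$ through its ends. By \eqref{tau} they satisfy $\cos(\varphi-\varphi')\le\tau\le\cosh x$ and $\tau>-1$. By Lemma \ref{gap}, either $\tau\ge\cosh d$, so that $e_3\ge x\ge d$, or $|\tau|<3/4$, which gives (2).
\end{proof}

First let $m\ge2$. Put $\varphi_0=\arccos(3/4)$, and note that $\varphi_0>\pi/5$. Fix a geodesic of the nucleus. By Lemma \ref{gap}, four others cross it at angles in $(\varphi_0,\pi-\varphi_0)$, so two of these angles differ by less than $\varphi_0$. Take the corresponding geodesics as $\gamma_1,\gamma_2$ and the fixed one as $\gamma_3$. Lemma \ref{triple} gives $w_3e_3\ge d\,c_{g-1}$. However, $D_i\le f(1)(c_{i+1}-c_i)$, and so
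\[ D\le\sum_{i=1}^{g-1}D_i<0.95\,(c_g-c_1)<0.95\,c_{g-1}. \]
This contradicts \eqref{key}.

Now let $m=1$. As $c_g-c_{g-1}=1$, we have $D\le D_{g-1}\le\arcsinh(2/\sqrt3)<1$. Let $\varphi_1,\varphi_2,\varphi_3\in(0,\pi/2]$ be the angles of the pairs $(\gamma_1,\gamma_2)$, $(\gamma_1,\gamma_3)$, $(\gamma_2,\gamma_3)$, and number the nucleus so that $\varphi_1$ is the smallest. In case (1) of Lemma \ref{triple} we have $w_3e_3\ge2d>1$, a contradiction.

In case (2) the three lifts bound a triangle or are concurrent, so $\varphi_1+\varphi_2+\varphi_3\le\pi$. One end of $a_3$ lands on $\gamma_1$ and the other on $\gamma_2$; in the concurrent case we choose them to do so. Put $\kappa=\kappa(c_g,c_{g-1})$ and $\kappa'=c_{g-1}/\sqrt2\le\kappa$. The function $F(\varphi)=-\log\sin\varphi$ is convex and decreasing on $(0,\pi/2]$, and $\varphi_1\le\pi/3$. Counting the ends of $a_2$ and $a_3$,
\begin{align*}
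E&\ge2\kappa F(\varphi_1)+\kappa F(\varphi_2)+\kappa'F(\varphi_3)\\
&\ge\kappa'\sum_{i=1}^3F(\varphi_i)+(2\kappa-\kappa')F(\varphi_1)\ \ge\ 2(\kappa+\kappa')F(\pi/3).
\end{align*}
Here $F(\pi/3)>0.1438$. For $g\ge3$ we have $\kappa'>3$, so $E>1>D$. For $g=2$ we have $\kappa=6/\sqrt{13}$ and $\kappa'=\sqrt2$, so $E>0.88$, whereas the trapezoid bound gives
\[ D_1\le\tfrac12\big(\arcsinh(2/\sqrt3)+\arcsinh(1/\sqrt2)\big)<0.83 . \]
Both cases contradict \eqref{key}.

\subsubsection{The final step}
We conclude that $m=0$. There are no flat ends, so $D\le0$ and every term of \eqref{key} vanishes. From $e_j=0$ we learn that $a_j=\gamma_j$ has length $L$ for all $j$. Since $K$ includes a systole, $s=L$. From $B=s$ we learn that there is a single face, whose core $\delta$ has length $L$. From $E=0$, all junctions are right-angled. Thus each $\gamma_j$, $j\ge2$, meets the earlier geodesics in one point, and this point is not an earlier crossing. From $D=0$, a geodesic of level $i<g$ meets exactly one geodesic of higher level, and that level is $i+1$.

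By \eqref{model}, equality holds in Proposition \ref{ineq}. Suppose that a geodesic of level $i$, with $2\le i<g$, crosses $\nu$ geodesics of level $i-1$. Adding up the lengths of its sides gives
\[ L=2u(c_i,c_{i+1})+2\nu\,u(c_i,c_{i-1}), \]
so $\nu=1$ by \eqref{modelside}. Hence $K$ is a chain, and its angles and side lengths are those of the chain $\sigma_1,\dots,\sigma_{2g-1}$ in $M_g$. The two chains have isometric neighbourhoods, and the convex cores of the corresponding covers are therefore isometric. In other words, $S$ cut along $\delta$ is isometric to the surface $M'$ obtained by cutting $M_g$ along $\sigma_{2g+1}$.

It remains to determine the twist. Some member of $\CC$ crosses $\delta$. Both curves are systoles, so they cross once, and we obtain a geodesic arc of length $L$ joining the two boundary components of $M'$. The odd-numbered $\sigma_i$ separate $M_g$ into two halves, with one side of $\sigma_{2g+1}$ in each. So the arc meets some $\sigma_i$ with $i$ odd and $1\le i\le2g-1$.

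Under the folding map $M_g\to Q$, the arc becomes a path from side $2g+1$ to side $i$ and back. Its length is at least $2\arccosh c_i\ge L$, with equality only if it runs along side $0$ or side $2g$. The arc is therefore $\sigma_0$ or $\sigma_{2g}$, cut open. Its two ends are identified in $S$, so the gluing is that of $M_g$. This proves Theorem \ref{main}. \qed

\section{The bottom of the spine}\label{sec:spine}

We use two known facts. First, if a finite set of simple geodesics does not fill, then some tangent vector to $\CT_g$ increases all of their lengths \cite{Thurston,SS}. Second, by Akrout \cite{Akrout}, $\sys$ is a topological Morse function. A point is critical exactly when $0$ is in the relative interior of the convex hull of the gradients of its systoles, and its index is then the dimension of their span. In particular all critical points lie in $X_g$.

\begin{proof}[Proof of Corollary \ref{bottom}]
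The proof of Theorem \ref{main}, applied to $M_g$, shows that the $\sigma_i$ are systoles. So $M_g\in X_g$, and the first claim follows from the theorem. The surface $M_g$ is a critical point \cite[Theorem 36]{SS}, which gives the second.

Let $\epsilon<L_g$. For small $\epsilon_0$ there is an equivariant deformation retraction of $\CT_g$ onto $\{\sys\ge\epsilon_0\}$ \cite{JW}. The region $\{\epsilon_0\le\sys\le\epsilon\}$ is cocompact and misses $X_g$. A partition of unity gives an invariant vector field on it which lengthens every systole at a rate bounded below. Its flow retracts $\{\sys\ge\epsilon_0\}$ onto $\{\sys\ge\epsilon\}$.

Finally let $\epsilon'<L_g<\epsilon$, with $\epsilon$ so close to $L_g$ that there is no other critical value in $[\epsilon',\epsilon]$. Topological Morse theory \cite{Morse} shows that the homology of $\{\sys\ge\epsilon'\}$ relative to $\{\sys\ge\epsilon\}$ has one generator for each point representing $M_g$, all in the same degree. The larger set is contractible, so the smaller one is not.
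\end{proof}

\begin{named}{Theorem \ref{low}}
On a closed, orientable hyperbolic surface of genus $g\ge2$ with $\sys<L_\infty$, a filling set of systoles has at least $2g$ elements. The set $X_g\cap\{\sys<L_\infty\}$ has dimension at most $4g-5$, and every critical point in it has index at least $2g-1$.
\end{named}

\begin{proof}
Let $K$ be a filling set of fewer than $2g$ systoles, of length $s<L_\infty$. By Lemma \ref{basis} it is a basis. Let $H$ be its intersection graph, and put $n=2g-1$.

Suppose that $H$ is a cycle. Three concurrent geodesics cannot fill a surface of genus $2$, by Euler's formula. So there are $n$ crossing points and $2n$ edges, and hence exactly one complementary disc. But the boundary of a complementary region passes from each geodesic to the next one in the cycle, always in the same direction, and both directions occur. This gives at least two regions, a contradiction.

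If $\alpha$ is not a cut vertex of $H$, let $W_\alpha=W(G)$ for a tower $G$ using all of $K\setminus\{\alpha\}$. It has Euler characteristic $-1$, and $\alpha$ cuts it into discs because $K$ fills. So $\alpha\cap W_\alpha$ has at least two components. By (W2), any two of them are separated along $\alpha$, on both sides, by points of other members of $K$.

If $H$ is not complete, take the two nonadjacent vertices $\alpha,\beta$ of Lemma \ref{brooks}. If $H$ is complete, then $n\ge5$. In that case take any $\alpha$, choose at most two members of $K$ which separate two components of $\alpha\cap W_\alpha$, and let $\beta\neq\alpha$ be another member. In both cases $\alpha$ and $\beta$ are not cut vertices, and there is a tower $G$ using all of $K\setminus\{\alpha,\beta\}$. The set $\alpha\cap W(G)$ still has at least two components. So two different arcs of $\alpha$ can be added to $G$, and we add the shorter. Then two different arcs of $\beta$ can be added, and again we add the shorter. The resulting tower has $n$ arcs and length at most $(n-2)s+s/2+s/2<(n-1)L_\infty$. This contradicts \eqref{uniform} and proves the first claim.

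At a critical point of index $r$, Carath\'eodory's theorem puts $0$ in the convex hull of the gradients of at most $r+1$ systoles. These cannot be lengthened simultaneously, so they fill. If $\sys<L_\infty$, it follows that $r+1\ge2g$.

For the dimension, take a point of $X_g$ with $\sys<L_\infty$, and build a tower on systoles $\gamma_1,\dots,\gamma_{2g-1}$. For $j\ge2$, the geodesic $\gamma_j$ crosses a boundary geodesic $\eta_j$ of $W(G_{j-1})$, and no earlier $\gamma_i$ crosses $\eta_j$. By the first claim these $2g-1$ systoles do not fill. So they miss some simple geodesic $\eta_{2g}$, which is crossed by a further systole $\gamma_{2g}$.

Let $Z_j\subset\CT_g$ be the analytic set where $\gamma_1,\dots,\gamma_j$ have equal lengths. Twisting along $\eta_j$ preserves $Z_{j-1}$ and the length of $\gamma_1$, while the length of $\gamma_j$ is strictly convex along the twist \cite{Kerckhoff}. Each twist line in $Z_{j-1}$ thus contains at most two points of $Z_j$, and so $\dim Z_j<\dim Z_{j-1}$. It follows that $\dim Z_{2g}\le6g-6-(2g-1)=4g-5$. Countably many such sets cover $X_g\cap\{\sys<L_\infty\}$.
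\end{proof}

We end with two remarks. A Riemannian metric of curvature at least $-1$ on a closed surface dominates the hyperbolic metric in its conformal class, by the maximum principle. So the bound $L_g$ of Theorem \ref{main} holds for any such metric and any family of loops whose homotopy classes fill.

We do not claim that the threshold in Theorem \ref{low} is optimal. An, Ihringer and Irmer \cite{AII} found a surface of genus $5$, tiled by right-angled pentagons, which is filled by $8$ systoles of length $4\arccosh\frac{1+\sqrt5}2$. The infimum of the lengths at which fewer than $2g$ systoles can fill therefore lies between $3.52$ and $4.25$, and its value remains to be found.

\end{document}
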